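\documentclass[reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Scalar-flat graphs with a minimal boundary]{The classification of scalar-flat graphs with a minimal boundary in $\RR^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the graphs over exterior domains of $\RR^3$ that have zero scalar curvature and a connected, strictly mean convex, minimal boundary. We assume neither ellipticity nor any condition at infinity. Besides the Schwarzschild solutions there is an infinite-dimensional family, parametrized by the positive concave functions on intervals that satisfy one moment condition. The Schwarzschild solutions are the only ones of sublinear growth. Doubling the others gives complete embedded scalar-flat hypersurfaces with two ends that are not rotational. Thus the characterization of the catenoid by Schoen and Collin has no analogue for scalar curvature unless the ends are restricted.
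\end{abstract}

\maketitle

\section{Introduction}

A scalar-flat three-manifold with a compact minimal boundary describes empty space outside a black hole at a moment of time symmetry. If it is asymptotically flat and the boundary is outer-minimizing, the Riemannian Penrose inequality bounds its mass from below by the area of the boundary, with equality only for Schwarzschild. This is due to G.~Huisken and T.~Ilmanen~\cite{HI} and to H.~Bray~\cite{Bray}; for higher dimensions see H.~Bray and D.~Lee~\cite{BL} and Y.~Bi and J.~Zhu~\cite{BZ}. G.~Lam~\cite{Lam} gave a direct proof for graphs in Euclidean space. In his proof, equality forces the graph to be scalar-flat with a round boundary. L.-H.~Huang and D.~Wu then identified the graph. In dimension three their result reads as follows.

\begin{THM}[\cite{HW}]\label{th:HW}
Let $f$ be an asymptotically flat function on an exterior domain of $\RR^3$ that satisfies the hypotheses of Lam's theorem. Suppose its graph is $C^4$ up to the boundary and its oscillation on large spheres is bounded. If the graph attains equality in the Penrose inequality, then it is a Schwarzschild exterior.
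\end{THM}

Behind this theorem lies a uniqueness question: which scalar-flat graphs have a minimal boundary? Huang and Wu conjectured that asymptotically flat ones have the Schwarzschild expansion at infinity~\cite[Remark 1.1]{HW}. J.~Hounie and M.~Leite~\cite{HL} proved that an embedded scalar-flat hypersurface with two ends is rotational, provided it is elliptic and its ends have a prescribed expansion. The model for that result is R.~Schoen's theorem on the catenoid~\cite{Schoen}. For minimal surfaces in $\RR^3$ the hypothesis on the ends is superfluous: by the work of P.~Collin~\cite{Collin}, every connected properly embedded minimal surface with finite topology and two ends is a catenoid.

We answer the question in dimension three, for a connected boundary, with no hypothesis at infinity. The answer differs from the one for minimal surfaces.

\begin{defi}
Let $\Omega\subset\RR^3$ be a bounded open set whose boundary $\Gamma$ is smooth, connected and of positive mean curvature. Let $f\in C^\infty(\RR^3\setminus\overline\Omega)\cap C^0(\RR^3\setminus\Omega)$ be constant on $\Gamma$, with $|Df(x)|\to\infty$ as $x\to\Gamma$. The graph of $f$ is a \emph{vacuum graph} if it is smooth up to the boundary and has zero scalar curvature.
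\end{defi}

A nonzero finite positive measure $\mu$ on a compact interval $[a,b]$ is \emph{balanced} if
\begin{equation}\label{eq:balance}
\int \frac{s}{(1+s^2)^2}\,d\mu(s)=0 .
\end{equation}
It is \emph{admissible} if it is balanced and is either a point mass (then $a=b=0$) or of the form $\tau(s)\,ds$ with $\tau$ positive and concave on $(a,b)$. Define a measure $\sigma_\mu$ on $\RR^4$ by
\[
\int\chi\,d\sigma_\mu=\iint\chi(|\lambda|s,0,0,\lambda)\,\lambda^2\,d\lambda\,d\mu(s).
\]
Condition \eqref{eq:balance} is exactly what is needed for $\Delta h=\sigma_\mu$ to have a solution $h_\mu(p)$ that is homogeneous of degree one. We take $h_\mu$ even in $p_4$ and invariant under rotations of $(p_2,p_3)$, which determines it up to a multiple of $p_1$. Set
\[
M_\mu=\{Dh_\mu(p):\ |p|=1,\ p_4\le0,\ p\notin\operatorname{spt}\sigma_\mu\}.
\]
For $\mu=8\pi m\,\delta_0$ and $q=(p_1,p_2,p_3)$ we have $h_\mu=2m(|q|-p_4^2/|q|)$. Then $M_\mu$ is the Schwarzschild graph $x_4=\sqrt{8m(|x|-2m)}$.

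\begin{THM}\label{th:main}
If $\mu$ is admissible, then $M_\mu$ is a vacuum graph with negative Gauss--Kronecker curvature. Conversely, every vacuum graph is congruent to $M_\mu$ for an admissible $\mu$, which is unique up to the reflection $s\mapsto-s$.
\end{THM}

In particular ellipticity, symmetry and the behavior at infinity are all forced by the equation.

\begin{THM}\label{th:shape}
The boundary of a vacuum graph is a strictly convex surface of revolution. After an isometry of $\RR^4$, $f$ depends only on $x_1$ and $|(x_2,x_3)|$, the map $Df$ is a diffeomorphism onto the complement of a segment $[a,b]\times\{0\}$, and
\[
f(x)=\max\{ax_1,bx_1\}+o(|x|).
\]
A vacuum graph is a Schwarzschild exterior if and only if $f=o(|x|)$.
\end{THM}

Asymptotically flat functions have sublinear growth. So for vacuum graphs the expansion conjectured in \cite{HW} holds, and the oscillation bound in Theorem~\ref{th:HW} is not needed. The next result shows that some restriction on the ends in \cite{HL} is unavoidable.

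\begin{THM}\label{th:two}
There is an infinite-dimensional family of complete, properly embedded, real analytic hypersurfaces of $\RR^4$ that are diffeomorphic to $S^2\times\RR$, have zero scalar curvature and negative Gauss--Kronecker curvature, and are not rotational. Their ends are graphs whose slope at infinity can be taken arbitrarily small.
\end{THM}

\begin{remark}
We do not treat disconnected boundaries or higher dimensions. The proof uses $n=3$ twice: the support function is harmonic, and the linearized operator is parabolic.
\end{remark}

The proof of Theorem~\ref{th:main} has two parts. In Section~\ref{se:gauss} we show that the Gauss map of a vacuum graph is injective where it is nondegenerate. We then identify the Legendre transform of $f$ with a mountain pass value, which shows that the omitted normals form a convex set, and hence a segment. The support function is therefore the potential of a measure on that segment. In Sections~\ref{se:elliptic} and~\ref{se:proofs} we show that such a potential defines a smooth graph exactly when the measure is admissible.

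Several ingredients come from earlier work. The divergence identities are due to R.~Reilly~\cite{Reilly}. The Gauss map was used to study the linearized operator by H.~Alencar, M.~do Carmo and M.~Elbert~\cite{ACE}; see also \cite{ASZ,SN} for rigidity results under growth or pinching hypotheses. Bounding an energy by means of vertical translates and then using a logarithmic cutoff is the method of L.~Ambrosio and X.~Cabr\'e~\cite{AC} for the Allen--Cahn equation. Flattening a graph outside one component of $\{H\ne0\}$ is in the spirit of \cite{HW0,HW}. Lemma~\ref{le:lewy} is a form of H.~Lewy's theorem~\cite{Lewy} on harmonic gradient maps.

\section{Definitions, notation, and preliminary results}

\begin{notation}
Points of $\RR^4$ are $X=(x,x_4)$, with $x=(x_1,x')$ and $x'\in\RR^2$. For a graph put $\phi=(1+|Df|^2)^{-1/2}$ and $N=\phi\,(Df,-1)$. Let
\[
A=dN,\quad H=\tr A,\quad K=\det A,\quad R=H^2-|A|^2,\quad T=HI-A,
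\]
and $L=\dv(T\nabla\,\cdot\,)$. The support function is $h=\langle X,N\rangle$. We identify the open lower hemisphere $S_-\subset S^3$ with $\RR^3$ by $q\mapsto(q,-1)/\sqrt{1+|q|^2}$, so that the Gauss map is $Df$. The letters $c,C$ denote positive constants.
\end{notation}

If $R=0$, then $|A|=|H|$, so $T$ is semidefinite with the sign of $H$.

\begin{lemma}\label{le:algebra}
Suppose $R=0$ and $H\ge0$. Then $0\le T\le 2H$, $K\le0$, and
\[
TA^2=|K|I,\qquad(\cof A)^2=|K|\,T .
\]
Where $K<0$, $A$ has one negative and two positive eigenvalues. Where $K=0$, we have $A\ge0$, $\operatorname{rank}A\le1$ and $TA=0$. Moreover
\[
LX=0,\qquad L\phi=3K\phi,\qquad Lh=3Kh,
\]
and for functions $\chi,\psi$ on $S^3$,
\begin{equation}\label{eq:pullback}
T\big(\nabla(\chi\circ N),\nabla(\psi\circ N)\big)=|K|\,\langle\nabla\chi,\nabla\psi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
In a principal frame, $R=0$ reads $\kappa_i(\kappa_j+\kappa_k)=-\kappa_j\kappa_k$, that is, $TA=-\cof A$. This gives the algebraic statements and \eqref{eq:pullback}. By the Codazzi equation, $T$ and $\cof A$ are divergence free. Hence $LX=-\tr(TA)N=0$ and $LN=-\tr(TA^2)N=3KN$, and the remaining formulas follow.
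\end{proof}

Where $K\neq0$ we may regard $h$ locally as a function of $N$, and we extend it to be homogeneous of degree one. Then $X=Dh$, and $r:=D^2h|_{p^\perp}$ equals $A^{-1}$. Since $\tr r=R/2K$, the hypersurface is scalar-flat exactly when $h$ is harmonic, that is, when $\Delta_{S^3}h+3h=0$. Conversely, if $h$ is harmonic and $r$ is nondegenerate, then $Dh$ is a scalar-flat immersion with normal $p$. We denote the eigenvalues of $r$ by $\lambda_1\le\lambda_2\le\lambda_3$. The function
\[
v(q)=h(q,-1)=q\cdot x-f(x),\qquad q=Df(x),
\]
is the Legendre transform of $f$. It satisfies $x=Dv(q)$ and
\[
\dv_{S^3}(\phi^2\nabla v)=\phi\,(\Delta_{S^3}h+3h).
\]

Now let $\mu$ be balanced and $h=h_\mu$. Write $y=(p_1,p_4)$ and $t=|(p_2,p_3)|$, and view $\sigma_\mu$ as a measure on the $y$-plane. Write $v=v(s,t)$, where $s=q_1$.

\begin{lemma}\label{le:potential}
We have
\begin{equation}\label{eq:ht}
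h_t=\frac{t}{2\pi^2}\int\frac{d\sigma_\mu(\bar y)}{(|y-\bar y|^2+t^2)^2}.
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] $v_t>0$ for $t>0$. Off $\operatorname{spt}\sigma_\mu$ we have $\lambda_1<0<\lambda_3$, and $\lambda_2>0$ where $t=0$.
\item[(ii)] As $t\to0$, $v(\cdot,t)/\log t\to\mu/2\pi$ in the sense of distributions, and $\int_a^bv(s,t)\,ds\ge-C|\log t|$.
\item[(iii)] If $\mu$ has an atom at $s_0$, then $v(s_0,t)\le C-c/t$ for $t\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j=2,3$, the function $\p_jh$ and $p_j/t$ times the right side of \eqref{eq:ht} both have Laplacian $\p_j\sigma_\mu$. Both are homogeneous of degree zero and odd in $p_j$, so they agree.

The number $h_t/t>0$ is the eigenvalue of $r$ in the direction of rotation, and it is a double eigenvalue where $t=0$. As $\tr r=0$, this gives (i). The kernel $\pi^{-1}t^2(|y|^2+t^2)^{-2}$ is an approximate identity in the plane, so $tv_t(\cdot,t)\to\mu/2\pi$ weakly. Integrating in $t$ gives (ii). An atom gives $v_t(s_0,t)\ge c/t^2$, whence (iii).
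\end{proof}

\begin{lemma}\label{le:proper}
If $\mu$ is admissible, then $|Dv|\to\infty$ at $[a,b]\times\{0\}$.
\end{lemma}

\begin{proof}
This is clear for a point mass, so let $\mu=\tau\,ds$. Then $a<0<b$. Consider a sequence $(s,t)$ converging to a point of the segment along which $v_t$ is bounded. Put $d=\sqrt{(s-\bar s)^2+t^2}$. By \eqref{eq:ht}, $v_t\ge ct\int\tau(\bar s)\,d^{-3}\,d\bar s$. By concavity, $\tau(\bar s)\ge c\min\{\bar s-a,b-\bar s\}$. Hence $\min\{s-a,b-s\}\le Ct$. Passing to a subsequence, we may suppose that $s\to b$ and $s\ge b-Ct$.

Near the limit point, $h$ differs by a smooth function from the Newtonian potential of the part of $\sigma_\mu$ carried by the points $\bar y=\lambda(\bar s,-1)$ with $\frac12\le\lambda\le2$. At $p=(q,-1)$, the kernel of $(\p_1+b\,\p_4)h$ is
\[
\frac{(s-b)+\lambda(b-\bar s)}{2\pi^2\,(|y-\bar y|^2+t^2)^2},
\]
and its numerator is at least $cd-Ct$. Integrating in $\lambda$ and using \eqref{eq:ht}, we obtain
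\[
v_s+b\,\p_4h\ge c\int\tau\,d^{-2}\,d\bar s-Cv_t-C,\qquad |v|\le C+C\int\tau\,d^{-1}\,d\bar s .
\]
By Euler's relation $\p_4h=sv_s+tv_t-v$. Therefore
\[
(1+bs)\,v_s\ge c\int\tau\,d^{-2}\,d\bar s-C .
\]
The right side tends to infinity by Fatou's lemma, since $\int\tau(\bar s)(b-\bar s)^{-2}d\bar s=\infty$.
\end{proof}

\section{The Gauss map of a vacuum graph}\label{se:gauss}

In this section $M$ is a vacuum graph. We normalize it so that $f=0$ on $\Gamma$ and $f>0$ near $\Gamma$. Along $\Gamma$, $N$ is then the outer normal of $\Omega$, and $e_4$ is the inner conormal of $M$. Let $H_\Gamma$ and $K_\Gamma$ be the mean and Gauss curvatures of $\Gamma$.

\begin{lemma}\label{le:boundary}
The surface $\Gamma$ is strictly convex. Along it, $H>0$, $K<0$ and $T(\nabla\phi,e_4)=K_\Gamma$. The Gauss map sends a collar of $\Gamma$ diffeomorphically onto a collar of the equator in $\overline{S_-}$.
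\end{lemma}

\begin{proof}
Since $N_4=0$ on $\Gamma$, $e_4$ is a principal direction, with curvature $\kappa_0=-\p_{e_4}\phi$. The other two principal curvatures are those of $\Gamma$. Thus $T(e_4,e_4)=H_\Gamma>0$, so $H>0$ near $\Gamma$, and $R=0$ gives $K_\Gamma=-\kappa_0H_\Gamma$.

On a thin collar we have $L\phi\le0$ and $Le^{x_4}=e^{x_4}T(\nabla x_4,\nabla x_4)>0$. So $\phi-\epsilon(e^{x_4}-1)$ has no interior minimum there, and it is nonnegative for small $\epsilon>0$. Hence $\kappa_0<0$, $K_\Gamma>0$ and $K=\kappa_0K_\Gamma<0$. The assertions follow.
\end{proof}

We next arrange that $H\ge0$. Let $U\subset\RR^3\setminus\overline\Omega$ be the component of $\{H>0\}$ adjacent to $\Gamma$. Since $|A|=|H|$, $D^2f$ vanishes on $\p U\setminus\Gamma$. So $1_UD^2f$ is locally Lipschitz, and its derivative $1_UD^3f$ is symmetric. The exterior of the convex set $\Omega$ is simply connected. Hence $1_UD^2f=D^2\tilde f$ for some $\tilde f\in C^{2,1}_{\rm loc}$ that equals $f$ on $U$. The graph of $\tilde f$ has $R=0$ and $H\ge0$, and its regularity suffices for the integrations by parts below. We shall prove in Section~\ref{se:proofs} that it has $K<0$ everywhere, which forces $\tilde f=f$. \emph{Until then we write $f$ for $\tilde f$.}

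\begin{lemma}\label{le:parabolic}
There are compactly supported Lipschitz functions $0\le\eta_j\le1$ on $M$, equal to $1$ on any given compact set for large $j$, such that $\int_MT(\nabla\eta_j,\nabla\eta_j)\to0$.
\end{lemma}

\begin{proof}
Since $T\le2H$, logarithmic cutoffs in $|X|$ have this property provided that
\begin{equation}\label{eq:growth}
\int_{M\cap B_\rho}H\le C\rho^2\qquad\text{for large }\rho .
\end{equation}
To prove \eqref{eq:growth} we may change $f$ on a bounded set and assume that it is entire. Then $R=0$ and $H\ge0$ outside a compact subset of $\RR^3$. Extend $N$, $H$ and $R$ to $\RR^4$ independently of $x_4$, so that
\[
H=\dv N,\qquad R=\dv(HN-D_NN).
\]
The integrals of $|R|$ and of the negative part of $H$ over $B_\rho$ are $O(\rho)$.

Let $\eta$ be a standard cutoff function with $\eta=1$ on $B_\rho$ and support in $B_{2\rho}$. From $\int\eta H=-\int D_N\eta$ we get $\int_{B_\rho}|H|\le C\rho^3$. The epigraph $E$ has outer normal $N$, so
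\[
\int_M\eta=\int_E(\eta H+D_N\eta)\le C\rho^3 .
\]
Applying the divergence theorem to $\eta\,(HN-D_NN)+(D_N\eta)N$ on $E$ gives
\[
\int_M\eta H=\int_E\big(\eta R+2H\,D_N\eta+D^2\eta(N,N)\big)-\int_MD_N\eta\le C\rho^2.\qedhere
\]
\end{proof}

\begin{notation}
Let $\cR=\{x\in\RR^3\setminus\overline\Omega:K(x)<0\}$, $\cG=Df(\cR)$ and $P=\RR^3\setminus\cG$. The set $\cG$ is open, and $P$ is compact by Lemma~\ref{le:boundary}. Fix $\Lambda$ with $P\subset\{|q|<\Lambda\}$.
\end{notation}

\begin{prop}\label{pr:injective}
We have $\int_M|K|<\infty$, and $Df:\cR\to\cG$ is a diffeomorphism. For each direction, almost every line in that direction misses $P$. In particular $\cG$ and $\cR$ are connected.
\end{prop}

\begin{proof}
By Lemmas~\ref{le:algebra} and~\ref{le:boundary}, for compactly supported $\psi$,
\[
3\int_M|K|\phi\,\psi=\int_MT(\nabla\phi,\nabla\psi)+\int_\Gamma K_\Gamma\,\psi .
\]
Take $\psi=\eta_j^2(2-\phi)$ and use $T(\nabla\phi,\nabla\phi)=|K|(1-\phi^2)$. The Cauchy--Schwarz inequality gives $\int|K|<\infty$. Now $\psi=\eta_j$ gives, in the limit,
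\begin{equation}\label{eq:degree}
3\int_M|K|\phi=4\pi=3\int_{S_-}|p_4| .
\end{equation}

Let $k(p)$ be the number of preimages of $p\in S_-$ in $\cR$. For a $2$-form $\beta$ with compact support in $S_-$, Stokes' theorem and Lemma~\ref{le:algebra} give
\[
\Big|\int_M\eta_j\,N^*d\beta\Big|\le C\int_M|(\cof A)\nabla\eta_j|\le C\Big(\int_M|K|\Big)^{\frac12}\Big(\int_MT(\nabla\eta_j,\nabla\eta_j)\Big)^{\frac12}.
\]
Hence $\int k\,d\beta=0$, so $k$ is constant almost everywhere. By \eqref{eq:degree} the constant is $1$. A local diffeomorphism with $k\le1$ almost everywhere is injective. Denote its inverse by $x(q)=Dv(q)$.

Fix a direction, and let $\pi$ be the projection of $\RR^3$ along it. At points of $\p\cR\setminus\Gamma$ the original smooth function has the same $2$-jet as $f$, and its Hessian has rank at most one. By Sard's theorem for $\pi\circ Df$, almost every line in the given direction misses $Df(\p\cR\setminus\Gamma)$. Suppose such a line meets $P$. As $q$ runs along it from $\{|q|=\Lambda\}$ to the first point of $P$, $x(q)$ tends to infinity. So for $j$ large, independently of the line, $\eta_j(x(q))$ passes from $1$ to $0$. By \eqref{eq:pullback}, the Dirichlet integral of $\eta_j(x(q))$ over $\cG\cap\{|q|<\Lambda\}$ tends to zero. By Fubini's theorem these lines form a null set.
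\end{proof}

It follows that $\cR$ is closed in $(Df)^{-1}(\cG)$. In particular $Df\in P$ on $\p\cR\setminus\Gamma$.

\begin{lemma}\label{le:removable}
If $B$ is a ball and $v$ is bounded on $B\cap\cG$, then $B\subset\cG$.
\end{lemma}

\begin{proof}
On $M$, the function $v=h/\phi=x\cdot Df-f$ satisfies $\dv(\phi^2T\nabla v)=0$. Its gradient lies in the image of $A$, so $T\nabla v=0$ outside $\cR$. Let $\chi\in C_c^\infty(B)$, viewed on $M$ through $Df$. Testing the equation with $v\chi^2\eta_j^2$ gives
\[
\int_\cR\phi^2\chi^2\eta_j^2\,T(\nabla v,\nabla v)\le4\int_\cR\phi^2v^2\,T\big(\nabla(\chi\eta_j),\nabla(\chi\eta_j)\big)\le C .
\]
As almost every line misses $P$, we get $v\in W^{1,2}_{\rm loc}(B)$. Testing with $\chi\eta_j$ and letting $j\to\infty$ shows that $\dv_{S^3}(\phi^2\nabla v)=0$ weakly in $B$. So $v$ is smooth in $B$.

The identity $Df(Dv(q))=q$ extends from $B\cap\cG$ to $B$ by continuity. Differentiating it shows that $D^2f$ is invertible at $Dv(q)$. Thus $q\in\cG$.
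\end{proof}

To apply critical point theory we modify $f$ away from $\cR$ and near $\Gamma$.

Let $Z=(Df)^{-1}(\cG)\setminus\cR$. This set is open, and $D^2f$ has rank at most one on it. Through a point of $Z$ of rank one there passes a leaf, which is an open subset of a plane on which $Df$ is constant. The rank remains one at those boundary points of the leaf that lie in $Z$~\cite[Lemma~2]{HN}. Since $Df$ is constant on the leaf, all its boundary points do lie in $Z$. So each leaf is a complete plane.

These planes are pairwise disjoint, hence parallel, and they miss the connected set $\cR\cup\overline\Omega$. Let $S$ be the component containing this set of the complement of the closure of their union. It is a slab, a half-space, or $\RR^3$. On $Z\cap S$ the map $Df$ is locally constant, so $Z\cap S$ is open and closed in $S\setminus\overline\Omega$, and hence empty. Since $Z$ is open, it also misses $\p S$. Thus
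\begin{equation}\label{eq:slab}
Df\in P\quad\text{on }\overline S\setminus(\cR\cup\overline\Omega),
\end{equation}
and $Df$ is constant on each boundary plane of $S$.

Take the origin in $\Omega$. Choose a convex neighborhood $\Omega'$ of $\overline\Omega$ such that $\overline{\Omega'}\setminus\overline\Omega\subset\cR$ and the radial derivative of $f$ exceeds $\Lambda$ there. Define $F\in C^{1,1}_{\rm loc}(\RR^3)$ as follows. On $\overline S\setminus\Omega'$ let $F=f$. Beyond each boundary plane of $S$ let $F$ be affine. In $\Omega'$ let $F$ be of the form $C_1|x|^2+C_2$ on a small closed ball, with radial derivative greater than $\Lambda$ on the boundary of that ball and outside it. Put $u_q=F-q\cdot x$.

\begin{prop}\label{pr:segment}
For $|q|<\Lambda$, $u_q$ is bounded below if and only if $q\in P$. The set $P$ is empty, a point or a segment, and $v$ is bounded above near $P$. If $q\in\cG$ and $|q|<\Lambda$, then
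\begin{equation}\label{eq:minimax}
-v(q)=\inf_\gamma\max_\gamma u_q .
\end{equation}
Here $\gamma$ ranges over the paths from the minimum point of $u_q$ in $\Omega'$ to any fixed point at which $u_q$ is smaller.
\end{prop}

\begin{proof}
Let $q\in\cG$ with $|q|<\Lambda$. By \eqref{eq:slab} and Proposition~\ref{pr:injective}, $u_q$ satisfies the Palais--Smale condition and has exactly two critical points. One is a nondegenerate minimum in $\Omega'$. The other is $x(q)$, which is nondegenerate of index one and has value $-v(q)$.

If $u_q$ were bounded below, the Morse relations~\cite{Chang} would give $1-1=\chi(\RR^3)$, which is false. So $u_q$ is unbounded below, and \eqref{eq:minimax} follows from the mountain pass theorem~\cite{AR}. In particular $v(q)\le-\min_{\Omega'}u_q\le C$.

Suppose now that $|q_0|<\Lambda$ and $u_{q_0}$ is unbounded below. Choose $x^*$ with $u_{q_0}(x^*)<\min_{\Omega'}u_{q_0}$. This inequality persists for $q$ near $q_0$. Using straight paths to $x^*$ in \eqref{eq:minimax}, we see that $v$ is bounded near $q_0$. By Lemma~\ref{le:removable}, $q_0\in\cG$.

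This proves the first assertion, and shows that $P$ is convex. All planar projections of $P$ are null sets by Proposition~\ref{pr:injective}, so $P$ has dimension at most one.
\end{proof}

\section{Ellipticity of the potentials}\label{se:elliptic}

We now show that $h_\mu$ has $\lambda_2>0$ when $\mu$ is admissible. All statements concern the connected set $S^3\setminus\operatorname{spt}\sigma_\mu$.

\begin{lemma}\label{le:lewy}
If $\mu$ is balanced and $h_\mu$ has $\lambda_2\ge0$ everywhere, then $\lambda_2>0$ everywhere.
\end{lemma}

\begin{proof}
On $S^3$ the tensor $r$ is traceless and satisfies the Codazzi equation. So $\Delta r=3r$, and $c_{ijk}=\nabla_kr_{ij}$ is symmetric and traceless. Near a zero of $\lambda_2$ the eigenvalues are simple, by Lemma~\ref{le:potential}(i). In an eigenframe,
\[
\Delta\lambda_2=3\lambda_2+2\sum_k\Big(\frac{c_{12k}^2}{\lambda_3+2\lambda_2}-\frac{c_{23k}^2}{\lambda_3-\lambda_2}\Big).
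\]
We have $c_{22k}=\nabla_k\lambda_2$ and $c_{112}+c_{233}=-\nabla_2\lambda_2$. Therefore
\[
\sum_k(c_{12k}^2-c_{23k}^2)=O(|\nabla\lambda_2|),
\]
and locally $\Delta\lambda_2\le C(\lambda_2+|\nabla\lambda_2|)$. By the strong maximum principle the zero set of $\lambda_2$ is open. It is also closed, and it misses $\{t=0\}$. So it is empty.
\end{proof}

Call a density $\tau$ \emph{regular} if it is smooth on $[a,b]$ with $\tau>0$ and $\tau''<0$ there. Let $w(s)=(s,0,0,-1)$. Let $\sigma^0$ be the measure that equals $\sigma_{\tau ds}$ in $\{p_4<0\}$ and is invariant under $p\mapsto-p$. Being even, it has an even potential $h^0$ of degree one, whether or not $\tau$ is balanced. Formula \eqref{eq:ht} and Lemma~\ref{le:potential}(i) hold for $h^0$, with the same proof.

\begin{lemma}\label{le:antipodal}
Let $\tau$ be regular. Then $h^0$ has $\lambda_2>0$ off $\operatorname{spt}\sigma^0$. Moreover $\lambda_2\to\infty$ as $p$ tends to the arc $\{w(s)/|w(s)|:a\le s\le b\}$, uniformly over compact families of regular densities.
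\end{lemma}

\begin{proof}
By \eqref{eq:ht} and Fatou's lemma, $h^0_t/t\to\infty$ at the arc. This settles the points with $t=0$, so let $t>0$.

At $y=\lambda(s,-1)$ the density of $\sigma^0$ is $|\lambda|\tau(s)$. Its second derivative along a vector $\xi=(\xi_1,\xi_4)$ of the $y$-plane is $\tau''(s)(\xi_1+s\xi_4)^2/|\lambda|$. Here $\tau$ is extended by zero and differentiated as a distribution. The function $h^0_{\xi\xi}$ is homogeneous of degree $-1$, so it is the Newtonian potential of this distribution. Integrating over $\lambda\in\RR$ gives
\begin{equation}\label{eq:hessian}
h^0_{\xi\xi}(p)=-\frac1{4\pi}\int_a^b\tau\,g''\,ds,\qquad g(s)=\frac{(\xi_1+s\xi_4)^2}{|p\wedge w(s)|}.
\end{equation}

Let $|p|=1$. We work in the three-space spanned by $p$ and the $y$-plane, with coordinates $(p_1,t,p_4)$. Let $m(s)$ be the projection of $w(s)$ onto $p^\perp$, and put $d(s)=|m(s)|=|p\wedge w(s)|$. Let $e$ be the unit bisector of $m(a)$ and $m(b)$. Let $\gamma(s)$ be the angle from $e$ to $m(s)$, which increases from $-\gamma_0$ to $\gamma_0<\pi/2$. Since $|m\wedge m'|=t$,
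\[
\gamma'=\frac{t}{d^2},\qquad\sin2\gamma_0=\frac{t\,(b-a)}{d(a)\,d(b)}.
\]
Choose $\xi=(-e_4,e_1)$, where $e_1,e_4$ are now the components of $e$. Then $\xi_1+s\xi_4=\langle m(s),e\rangle$. Since $e\perp p$, the projection of $\xi$ onto $p^\perp$ has length $t$. This projection is orthogonal to the direction of rotation, which is an eigenvector of $r$. Hence
\[
\lambda_2\ge\min\{h^0_t/t,\ h^0_{\xi\xi}/t^2\}.
\]

The function
\[
G=g-\langle m,e\rangle\cos\gamma_0=\langle m,e\rangle(\cos\gamma-\cos\gamma_0)
\]
differs from $g$ by an affine function. It is positive in $(a,b)$ and vanishes at the endpoints. Integrating by parts in \eqref{eq:hessian}, we find
\[
\frac{4\pi h^0_{\xi\xi}}{t^2}=\frac{b-a}{2d(a)d(b)}\Big(\frac{\tau(a)}{d(a)}+\frac{\tau(b)}{d(b)}\Big)+\int_a^b|\tau''|\,\frac{G}{t^2}\,ds>0 .
\]
If $p$ tends to an endpoint of the arc, the first term tends to infinity. If $p$ tends to an interior point, then $\gamma_0\to\pi/2$, so $\cos\gamma_0$ is comparable to $t$. The affine function $\langle m,e\rangle$ is then comparable to $t$ at $a$ and $b$, and so on all of $[a,b]$. Thus $G/t^2\ge c/d-C$, and the integral tends to infinity.
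\end{proof}

\begin{prop}\label{pr:elliptic}
If $\mu$ is admissible, then $h_\mu$ has $\lambda_2>0$.
\end{prop}

\begin{proof}
For a point mass this follows from the explicit formula. Suppose first that $\tau$ is regular and balanced. We join it to an even density through regular balanced densities. Say $a+b\ge0$. As $b'$ decreases from $b$ to $-a$, the moment \eqref{eq:balance} of $\tau$ on $[a,b']$ is nonpositive, while that of $s-a$ is positive. So $\tau+c(s-a)$ is balanced on $[a,b']$ for a constant $c\ge0$ that depends continuously on $b'$. Once the interval is symmetric, we interpolate linearly to the even part.

For an even density $h_\mu=h^0$ up to a linear function, so $\lambda_2>0$. Along the whole path $h_\mu-h^0$ is harmonic in $\{p_4<0\}$, and its Hessian is uniformly bounded near the arc. By Lemma~\ref{le:antipodal} and symmetry in $p_4$, $h_\mu$ has $\lambda_2>0$ in a uniform neighborhood of $\operatorname{spt}\sigma_\mu$. The condition $\lambda_2>0$ is therefore open along the path. It is closed by Lemma~\ref{le:lewy}.

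A general admissible density is an $L^1$ limit of regular balanced ones. Indeed, shrink the interval, mollify, subtract $\epsilon s^2$, and restore \eqref{eq:balance} by moving one endpoint slightly inward. So $\lambda_2\ge0$, and Lemma~\ref{le:lewy} applies again.
\end{proof}

\section{Proofs of Theorem~\ref{th:main}, Theorem~\ref{th:shape} and Theorem~\ref{th:two}}\label{se:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}, existence]
Let $\mu$ be admissible. By Proposition~\ref{pr:elliptic}, $X=Dh_\mu$ is a scalar-flat immersion with $K<0$. Since $h_\mu$ is even in $p_4$, along the equator $X_4=0$ and $e_4$ is an eigenvector of $r$. Its eigenvalue is negative at $p=(1,0,0,0)$, by Lemma~\ref{le:potential}(i), and hence on the whole equator. So $X$ maps the equator onto the boundary $\Gamma$ of a strictly convex body of revolution $\Omega$. The hypersurface meets $\{x_4=0\}$ orthogonally along $\Gamma$, and it bends away from $\Omega$ because that eigenvalue is negative.

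Let $x$ be the horizontal part of $X$, defined on $\overline{S_-}\setminus\operatorname{spt}\sigma_\mu$. It maps a collar of the equator homeomorphically onto an outer collar of $\Gamma$. In $S_-$ it is the local diffeomorphism $Dv$. It is proper by Lemma~\ref{le:proper}. Hence the number of preimages is a constant $k$ in $\Omega$, and equals $k+1$ outside $\overline\Omega$.

Since $v_t>0$ for $t>0$, the preimages of points on the $x_1$-axis have $t=0$. There $v_{ss}<0$. So as $s$ decreases from $+\infty$ to $b$, the coordinate $x_1=v_s$ increases, starting from the right pole of $\Gamma$. The same holds symmetrically for $s<a$. Thus no point of the axis in $\Omega$ has a preimage, and $k=0$. Therefore $M_\mu$ is a vacuum graph over $\RR^3\setminus\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, classification]
Let $M$ be a vacuum graph. We use the notation of Section~\ref{se:gauss}.

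\textbf{Step 1:} \emph{$h$ is a potential.} On the equator $\p_4h=X_4=0$, so $h$ extends harmonically as an even function of $p_4$. The set $P$ is polar, and $v$ is bounded above near it. Hence $\Delta_{S^3}h+3h$ is a nonnegative measure carried by $P$ and its mirror image. It is nonzero, since $h$ is not linear. By Lemma~\ref{le:removable} its support in $S_-$ is all of $P$. It is orthogonal to the linear functions, so $0\in P$.

After a rotation, $P=[a,b]\times\{0\}$. After a horizontal translation, $h=h_\mu$ for a balanced $\mu$ with support $[a,b]$. If $a=b$, then $\mu$ is admissible. In Steps 2 and 3 we assume $a<b$.

\textbf{Step 2:} \emph{$\p_1F\notin(a,b)$ outside $\cR\cup\overline\Omega$.} The sets $\cR$ and $\Omega$ are invariant under rotations of $x'$. On $\cR$, $f$ depends only on $x_1$ and $\rho=|x'|$. Since $v_t>0$, we have $f_\rho=t>0$ there whenever $\rho>0$. The inequality $T\ge0$ says that the graph of $f$ over each plane $\{x_1=\mathrm{const}\}$ has nonnegative mean curvature. Hence $\rho f_\rho/\sqrt{1+f_\rho^2}$ is nondecreasing in $\rho$ as long as we remain in $\cR$. On $\p\cR\setminus\Gamma$ we have $Df\in P$, so $f_\rho=0$. It follows that the outward radial ray from any point of $\cR$ off the axis stays in $\cR$.

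In particular $\cR\cup\overline\Omega$ contains every plane $\{x_1=\mathrm{const}\}$ that meets $\Omega$. The boundary planes of $S$ are therefore parallel to these.

Let $x\in\overline S\setminus(\cR\cup\overline\Omega)$. The closed disc through $x$ that is centered on the axis and orthogonal to it misses $\cR\cup\overline\Omega$. On this disc $D_{x'}f=0$ by \eqref{eq:slab}, and $D^2f\ge0$. So $\p_1f$ is constant on it, and we may assume that $x$ lies on the axis. The axis meets $\cR$ in two intervals issuing from $\Gamma$. On the right one, $\p_1f$ decreases to $b$. Beyond it $D^2f\ge0$, so $\p_1f\ge b$. Likewise $\p_1f\le a$ beyond the left one. Outside $S$, $DF$ keeps its values from $\p S$. This proves the claim.

\textbf{Step 3:} \emph{$\mu$ is admissible.} By Proposition~\ref{pr:segment}, $F\ge\max\{ax_1,bx_1\}-C$. So for large $\rho$ and $s\in(a,b)$, the maximum
\[
g_\rho(s)=\max\{sx_1-F(x):|x'|=\rho\}
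\]
is attained. The function $g_\rho$ is convex, and $g_\rho\le C$.

Let $q=(s,q')$ with $t=|q'|>0$ small. Then $u_q$ is unbounded below, but it is bounded below on $\{|x'|\le\rho\}$. So in \eqref{eq:minimax} we may choose the endpoint outside this cylinder, and every path crosses $\{|x'|=\rho\}$. This gives $v(s,t)\le g_\rho(s)+t\rho$, and in particular
\begin{equation}\label{eq:lower}
g_\rho(s)\ge v(s,1/\rho)-1 .
\end{equation}
By Lemma~\ref{le:potential}(ii), $\int_a^bg_\rho\ge-C\log\rho$. Convexity and the upper bound then give $g_\rho\ge-C\log\rho$ on all of $(a,b)$.

At a point where the maximum is attained, $\p_1F=s$. By Step 2 this point lies in $\cR$. Hence $g_\rho(s)=v(s,t^*)-\rho t^*$ for some $t^*>0$. Since $v\le C(1+t)$ for $s\in[a,b]$, we get $t^*\le t_\rho:=C\rho^{-1}\log\rho$. As $v$ increases in $t$,
\begin{equation}\label{eq:upper}
-C\log\rho\le g_\rho(s)\le v(s,t_\rho)\qquad\text{for all }s\in(a,b).
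\end{equation}

By \eqref{eq:lower}, \eqref{eq:upper} and Lemma~\ref{le:potential}(ii), the uniformly bounded concave functions $-2\pi g_\rho/\log\rho$ converge to $\mu$ as distributions on $(a,b)$. So $\mu$ has a concave density there. The density is positive, because $\operatorname{spt}\mu=[a,b]$. By \eqref{eq:upper} and Lemma~\ref{le:potential}(iii), there are no atoms at $a$ or $b$.

\textbf{Step 4:} \emph{Conclusion.} In both cases $\mu$ is admissible. By Lemma~\ref{le:proper}, $x(q)\to\infty$ as $q\to P$. Since $Df\in P$ on $\p\cR\setminus\Gamma$, that set is empty. Hence $\cR=\RR^3\setminus\overline\Omega$. The modification made after Lemma~\ref{le:boundary} therefore changed nothing, and $M=M_\mu$.

Finally, $\sigma_\mu$ is the Laplacian of the support function, and a congruence between two such graphs preserves the plane of the boundary and the side on which they lie near it. So $\mu$ is determined up to $s\mapsto-s$.
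\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
Only the growth of $f$ remains to be proved. We have $f\ge\max\{ax_1,bx_1\}-C$ by Proposition~\ref{pr:segment}. The distance from $Df(x)$ to $P$ tends to zero as $|x|\to\infty$. Integrating along rays gives $f\le\max\{ax_1,bx_1\}+o(|x|)$. Thus $f=o(|x|)$ exactly when $a=b=0$, that is, when $M$ is a Schwarzschild exterior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Let $\mu=\tau\,ds$ be admissible; for example, $\tau$ may be any even positive concave function on $(-b,b)$. The union of $M_\mu$ and its mirror image in $\{x_4=0\}$ is the image of $S^3\setminus\operatorname{spt}\sigma_\mu$ under the analytic immersion $Dh_\mu$. The function $f$ increases along the axis away from $\Omega$, and along outward radial rays. So $f>0$ off $\Gamma$, and the union is properly embedded and diffeomorphic to $S^2\times\RR$. Its Gauss map omits exactly two nontrivial arcs, so it is not invariant under any $SO(3)$. The slope of its ends at infinity is $\max\{|a|,b\}$, which is at our disposal.
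\end{proof}

\begin{remark}
The simplest new solutions have $\tau\equiv1$ on $[-b,b]$. Formula \eqref{eq:hessian} remains valid for this density. Integrating it on $\{p_4=0\}$ gives, up to a multiple of $p_1$,
\[
h_\mu=\frac{b}{2\pi(1+b^2)}\sqrt{p_1^2+(1+b^2)t^2}.
\]
This is the support function of an oblate spheroid with axis ratio $\sqrt{1+b^2}$. By scaling, every oblate spheroid is the boundary of a vacuum graph.
\end{remark}

\end{document}
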